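\documentclass[11pt]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}[thm]
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}

\title{On hypergraph Ramsey numbers of triangles versus cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{loose triangle} consists of three edges that pairwise meet in one vertex and have no common vertex. The Ramsey number $R(C_3^r,K_t^r)$ is the least $n$ such that every $r$-uniform hypergraph on $n$ vertices has a loose triangle or an independent set of size $t$. In 2013, Kostochka, Mubayi and Verstra\"ete proved that $R(C_3^r,K_t^r)=O(t^{3/2})$ for each $r\ge3$, and conjectured that it is $o(t^{3/2})$.

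We prove their conjecture for every $r\ge 3$. We also improve their lower bound, and deduce that when all three $3$-uniform triangles are excluded the Ramsey number is $\Theta(t^{3/2}/\sqrt{\log t})$. This closes a gap left by Cooper and Mubayi. The proof of the conjecture builds on an idea of Bennett, Delcourt, Li and Postle, who used a potential function to decide which subconfigurations to forbid.
\end{abstract}

\section{Introduction}

The Ramsey number of a triangle versus a clique on $t$ vertices has order $t^2/\log t$. The upper bound was proved in 1980 by Ajtai, Koml\'os and Szemer\'edi~\cite{AKS80}, and the lower bound in 1995 by Kim~\cite{K95}. In 2013, Kostochka, Mubayi and Verstra\"ete~\cite{KMV13} took up the corresponding problem for $r$-uniform hypergraphs, or \emph{$r$-graphs}. Three sets form a \emph{loose triangle} if any two share exactly one vertex and no vertex lies in all three. A set of vertices is \emph{independent} in a hypergraph $H$ if it contains no edge, and $\alpha(H)$ is the largest size of such a set. We write $R(C_3^r,K_t^r)$ for the least $n$ such that every $n$-vertex $r$-graph $H$ with no loose triangle has $\alpha(H)\ge t$. The survey of Mubayi and Suk~\cite{MS20} gives further background.

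Kostochka, Mubayi and Verstra\"ete found the correct exponent, which is the same for all $r\ge3$.

\begin{thm}[Kostochka, Mubayi and Verstra\"ete~\cite{KMV13}]\label{thm:KMV}
For fixed $r\ge3$, we have
$$\frac{t^{3/2}}{(\log t)^{3/4+o(1)}}\le R(C_3^r,K_t^r)= O\left(t^{3/2}\right).$$
For $r=3$ the lower bound may be replaced by $\Omega\left(t^{3/2}/(\log t)^{3/4}\right)$.
\end{thm}

They predicted that, as for graphs, the pure power is not the truth.

\begin{conj}[Kostochka, Mubayi and Verstra\"ete~\cite{KMV13}]\label{conj:KMV}
For fixed $r\ge 3$, we have $R(C_3^r,K_t^r)=o(t^{3/2})$.
\end{conj}

Cooper and Mubayi~\cite{CM15} obtained such a saving for $r=3$ by excluding two more hypergraphs. Say that three sets $e,f,g$ form a \emph{triangle} if there are distinct vertices $v,x,y$ such that $e,f,g$ meet $\{v,x,y\}$ exactly in $\{x,y\}$, $\{v,x\}$ and $\{v,y\}$, respectively. The family $\cC_3$ of $3$-uniform triangles consists of the loose triangle, $F_5=\{abc,abd,cde\}$ and $K_4^-=\{abc,abd,acd\}$. Define $R(\cC_3,K_t^3)$ as above, with all three excluded.

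\begin{thm}[Cooper and Mubayi~\cite{CM15}]\label{thm:CM}
We have $R(\cC_3,K_t^3)=O\left(t^{3/2}/\sqrt{\log t}\right)$.
\end{thm}

The lower bound accompanying this in~\cite{CM15} is again of order $t^{3/2}/(\log t)^{3/4}$. To our knowledge, none of these bounds has since been improved. Our first main result proves Conjecture~\ref{conj:KMV} in every uniformity. Logarithms are natural, and $\log^* t$ is the number of times the logarithm must be applied to $t$ to reach a number that is at most $1$.

\begin{thm}\label{thm:main1}
For fixed $r\ge3$, we have
$$R(C_3^r,K_t^r)=O\left(\frac{t^{3/2}}{\sqrt{\log^* t}}\right).$$
\end{thm}

Our second main result shows that Theorem~\ref{thm:CM} is sharp, which gives a $3$-uniform counterpart of Kim's theorem. It also improves the lower bound of Theorem~\ref{thm:KMV} for every $r$.

\begin{thm}\label{thm:main2}
We have
$$R(C_3^3,K_t^3)\ge R(\cC_3,K_t^3)=\Theta\left(\frac{t^{3/2}}{\sqrt{\log t}}\right).$$
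Moreover, $R(C_3^r,K_t^r)\ge t^{3/2}/(\log t)^{1/2+o(1)}$ for fixed $r\ge4$.
\end{thm}

The difficulty in Conjecture~\ref{conj:KMV} lies in the codegrees. The standard ways of beating the deletion bound for independent sets~\cite{AKPSS82,DLR95} require each pair of vertices to lie in few edges. Excluding a loose triangle gives no such control. For example, the edges through a single vertex never form a loose triangle, however dense they are.

Bennett, Delcourt, Li and Postle~\cite{BDLP22} met a similar obstacle when they applied the Forbidden Submatching Method of Delcourt and Postle~\cite{DP22} to generalized Ramsey numbers. They assigned a \emph{potential} to each subconfiguration, and forbade the minimal subconfigurations of large potential in place of the original configurations. The resulting hypergraph has edges of several sizes, and minimality makes its codegrees small. We follow this plan. In their setting an integrality argument separates the large potentials from the small ones, whereas here the potentials can take essentially any value. We therefore locate a range of potentials that carries little weight, and prove a lemma on independent sets that tolerates the edges in this range.

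\subsection{Generalizations and Applications}

Theorem~\ref{thm:main1} follows from a more general statement about independent sets. It is phrased in terms of the following subconfigurations.

\begin{definition}[Kernel]
Let $H$ be an $r$-graph. A set $K$ of at least two vertices is \emph{extendable} if for every set $Z$ of at most $3r$ vertices there is an edge $e\supseteq K$ with $(e\setminus K)\cap Z=\emptyset$. A \emph{kernel} is an inclusion-minimal member of the family of extendable sets of size at least three. We write $\cK(H)$ for the family of kernels.
\end{definition}

Every edge is extendable and hence contains a kernel. Thus a set containing no kernel is independent.

\begin{thm}\label{thm:general}
For every $r\ge3$ there is $L_0$ with the following property. Let $L\ge L_0$ be an integer, let $p\in(0,1)$ satisfy $\log^*(1/p)\ge 82L$, and let $H$ be an $n$-vertex $r$-graph with no loose triangle. If
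$$\sum_{K\in\cK(H)}p^{|K|}\le Lpn,$$
then $\alpha(H)\ge pn/20$.
\end{thm}

For comparison, the deletion method needs the sum to be smaller than $pn$. When $r=3$ the kernels are exactly the edges. Taking $L=\lfloor(\log^* d)/100\rfloor$ and $p=\sqrt{L/d}$ then gives the following.

\begin{thm}\label{thm:degree}
If $d$ is sufficiently large and $H$ is an $n$-vertex $3$-graph with average degree at most $d$ and no loose triangle, then
$$\alpha(H)=\Omega\left(n\sqrt{\frac{\log^* d}{d}}\right).$$
\end{thm}

An unbounded gain over $n/\sqrt d$ does not follow from excluding an arbitrary fixed $3$-graph. Cooper and Mubayi~\cite{CM17} showed that there is no such gain for the complete $3$-graph on four vertices.

\section{Proofs of Theorems~\ref{thm:main1} and~\ref{thm:general}}

We need two lemmas. The first describes the kernels. It uses the sunflower lemma of Erd\H{o}s and Rado~\cite{ER60}: there is $M=M(r)$ such that among any more than $M$ distinct sets of size at most $r$, some $3r+1$ have all their pairwise intersections equal to one set, called the \emph{core}. We fix this $M$ throughout. Part~(d) below is our version of the counting behind the upper bound in Theorem~\ref{thm:KMV}; the use of light pairs and of independent sets in neighborhoods comes from~\cite{KMV13}.

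\begin{definition}[Heavy Pair]
A pair of vertices is \emph{heavy} if it lies in more than $M$ kernels, and \emph{light} otherwise.
\end{definition}

\begin{lem}\label{lem:kernels}
Let $r\ge 3$ and let $H$ be an $n$-vertex $r$-graph with no loose triangle.
\begin{itemize}
\item[(a)] No three extendable sets form a loose triangle.
\item[(b)] Every heavy pair is extendable, and every triple lies in at most $M$ kernels.
\item[(c)] There are at most $Mn^2$ kernels.
\item[(d)] There are at most $3Mn\,\alpha(H)$ kernels of size three.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that three extendable sets form a loose triangle. Enlarge them to edges one after another, each time taking $Z$ to be the union of the three current sets. The intersections do not change, so we obtain a loose triangle in $H$. This proves~(a).

Suppose that a set $S$ with $|S|\ge2$ lies in more than $M$ kernels. Take $3r+1$ of these forming a sunflower, with core $S'\supseteq S$. Given $Z$ with $|Z|\le3r$, one of them, say $K$, satisfies $(K\setminus S')\cap Z=\emptyset$. Extending $K$ while avoiding $Z$ shows that $S'$ is extendable. Since $S'$ is a proper subset of a kernel, minimality forces $|S'|=2$, and so $S=S'$. This proves~(b).

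By (a) and (b), no three heavy pairs form a triangle. Hence every kernel contains a light pair, which gives~(c).

For~(d), observe that every kernel of size three can be written either as $vxy$ with $vx$ and $vy$ light, or as $vay$ with $av$ and $ay$ heavy and $vy$ light. We fix $v$ and count each kind.

The pairs $xy$ arising from the first kind form a graph of maximum degree at most $M$. Let $x_1y_1,\dots,x_my_m$ be a maximal matching in this graph. An edge of $H$ inside $\{x_1,\dots,x_m\}$ would contain two vertices $x_i,x_j$, and would form a loose triangle with $vx_iy_i$ and $vx_jy_j$. Thus $m\le\alpha(H)$ by~(a), and the graph has at most $2M\alpha(H)$ edges.

Let $Y$ be the set of vertices $y$ arising from the second kind. Suppose that $e\subseteq Y$ is an edge of $H$. Take distinct $y,y'\in e$ and corresponding kernels $vay$ and $va'y'$. Since $va$ and $va'$ are heavy, none of $v,a,a'$ belongs to $Y$. If $a=a'$, then $ay$, $ay'$ and $e$ form a loose triangle. If $a\ne a'$, then $vay$, $va'y'$ and $e$ form one. Both cases contradict~(a), so $Y$ is independent. As $vy$ is light for every $y\in Y$, there are at most $M\alpha(H)$ kernels of the second kind at $v$. Summing over $v$ proves~(d).
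\end{proof}

The second lemma plays the role that the theorem of Delcourt and Postle plays in~\cite{BDLP22}. It concerns a family $\cH$ of \emph{hard} edges, whose cost is reduced by a logarithmic factor, and a family $\cS$ of \emph{soft} edges, which are paid for as in the deletion method. The proof selects a vertex and deletes its neighborhood, in the tradition of~\cite{AKS80,S83}, while measuring progress by entropy minus edge weight. This functional is the mean-field free energy of statistical physics. We do not claim its use for independent sets as new; as we recall it, a graph version underlies~\cite{OAI26}.

\begin{lem}\label{lem:soft}
Let $\Lambda\ge r\ge2$ and put $\theta:=e^{-\Lambda}$. Let $\cH$ and $\cS$ be disjoint families of subsets of a finite set $V$, all of sizes between $2$ and $r$. Suppose that every triangle in $\cH\cup\cS$ has at most one edge in $\cH$. Then
$$\alpha(\cH\cup\cS)\ge\frac{\theta|V|}{5}-\frac1{5\Lambda}\sum_{f\in\cH}\theta^{|f|}-\sum_{f\in\cS}\theta^{|f|}.$$
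\end{lem}

\begin{proof}
Set $m_f:=1$ for $f\in\cH$ and $m_f:=5\Lambda$ for $f\in\cS$. Let $h(z):=z(1-\log z)$, with $h(0):=0$. If $I$ is independent in $\cH$, let $U(I)$ be the set of vertices $x\notin I$ for which $I\cup\{x\}$ is also independent in $\cH$. A \emph{state} is a pair $(I,w)$, where $I$ is independent in $\cH$ and $w\colon V\to[0,1]$ equals $1$ on $I$ and $0$ outside $I\cup U(I)$. Define
$$\omega(f):=m_f\prod_{x\in f}w_x,\qquad \Phi(I,w):=5\Lambda|I|+\sum_{x\notin I}h(w_x)-\sum_{f\in\cH\cup\cS}\omega(f).$$
By compactness, some state $(I,w)$ maximizes $\Phi$. Fix it and write $U:=U(I)$. For $x\in U$ let
$$\ell_x:=\sum_{f\ni x}m_f\prod_{y\in f\setminus\{x\}}w_y.$$
As a function of $w_x$ alone, $\Phi$ equals $h(w_x)-\ell_xw_x$ plus a constant. Maximality therefore gives $w_x=e^{-\ell_x}$, and hence
\begin{equation}\label{eq:stat}
h(w_x)=w_x(1+\ell_x)=w_x+\sum_{f\ni x}\omega(f)\qquad\text{for all }x\in U.
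\end{equation}

\begin{claim}
Every $v\in U$ satisfies $\ell_v\ge2\Lambda$.
\end{claim}

\begin{proof}
Let $X:=U\setminus U(I\cup\{v\})$, and note that $v\in X$. For each $x\in X\setminus\{v\}$ there is $f_x\in\cH$ with $f_x\setminus I=\{v,x\}$. This edge contributes $w_x$ to $\ell_v$, so $\sum_{x\in X}w_x\le 1+\ell_v$. An edge of $\cH\cup\cS$ that avoids $v$ and contains distinct $x,y\in X$ would form a triangle with $f_x$ and $f_y$. Hence every edge avoiding $v$ meets $X$ at most once.

Now set $w$ to zero on $X$. By~\eqref{eq:stat}, this lowers $\Phi$ by
$$\sum_{x\in X}w_x+\sum_{f:\,f\cap X\ne\emptyset}\big(|f\cap X|-1\big)\,\omega(f)\le 1+\ell_v+(r-1)\ell_ve^{-\ell_v}\le\ell_v+r.$$
Next add $v$ to $I$ and give it weight $1$. This adds $5\Lambda$ to the first term of $\Phi$ and at most $\ell_v$ to the total edge weight. The result is a state, so maximality yields $5\Lambda\le2\ell_v+r$. Since $r\le\Lambda$, the claim follows.
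\end{proof}

The function $(1+\ell)e^{-\ell}$ decreases for $\ell\ge0$. By the claim and $\Lambda\ge2$, every $x\in U$ has $h(w_x)\le(1+2\Lambda)\theta^2\le\theta$. Let $s$ be the number of soft edges inside $I$. Comparing $(I,w)$ with the state that has no selected vertices and all weights equal to $\theta$, we get
$$5\Lambda(|I|-s)+\theta|V|\ \ge\ \Phi(I,w)\ \ge\ (1+\Lambda)\theta|V|-\sum_{f\in\cH}\theta^{|f|}-5\Lambda\sum_{f\in\cS}\theta^{|f|}.$$
Deleting a vertex from each soft edge inside $I$ leaves an independent set of size at least $|I|-s$, which proves the lemma.
\end{proof}

We now explain how the two lemmas fit together. The kernels may form many triangles that are not loose, so we cannot declare all of them hard. We define the potential of a pair as the expected number of kernels through it in a $p$-random set, given that the pair is present. Pairs of large potential are forbidden outright. This increases the total weight, but the factor $1/\Lambda$ in Lemma~\ref{lem:soft} pays for the increase. A kernel whose pairs all have very small potential is unlikely to share a pair with another kernel once we pass to a random subset. The kernels between these two extremes become soft edges, and we choose the thresholds so that their weight is small.

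\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $\cK:=\cK(H)$. By the \emph{weight} of a family of sets we mean the sum of $p^{|K|}$ over its members $K$. Define the \emph{potential} of a pair $P$ and of a kernel $K$ by
$$\rho(P):=\sum_{K\in\cK:\,K\supseteq P}p^{|K|-2},\qquad \rho(K):=\max_{P\in\binom K2}\rho(P).$$
Let $x_0:=L$ and $x_{i+1}:=\exp(\exp(x_i))$. Then $\log^*x_{40L}\le81L$, so $p<1/x_{40L}$.

The families $\{K\in\cK:1/x_{i+1}\le\rho(K)<1/x_i\}$ with $0\le i<40L$ are disjoint, and $\cK$ has weight at most $Lpn$. Fix an $i$ for which this family has weight at most $pn/40$, and call its members \emph{middle} kernels. Call a kernel \emph{low} if its potential is less than $1/x_{i+1}$. Let $G$ be the set of pairs of potential at least $1/x_i$. Every kernel is low, is middle, or contains a pair of $G$. Moreover,
\begin{equation}\label{eq:G}
|G|p^2\le x_i\sum_P p^2\rho(P)\le \binom r2x_iLpn.
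\end{equation}

Put $\Lambda:=2r^2Lx_i$ and $\sigma:=pe^{\Lambda}$. Since $r\Lambda\le2r^3x_i^2$ and $x_i\ge L\ge L_0$, choosing $L_0$ large ensures that
\begin{equation}\label{eq:gap}
\frac{(r^2+r^3M)e^{r\Lambda}}{x_{i+1}}\le\frac1{40L}.
\end{equation}
In particular $\sigma\le e^\Lambda/x_{i+1}<1$. Also, a light pair has potential at most $Mp\le M/x_{i+1}<1/x_i$. Hence every pair of $G$ is heavy, and so it is extendable by Lemma~\ref{lem:kernels}(b).

Let $V$ contain each vertex of $H$ independently with probability $\sigma$. A kernel contained in $V$ is \emph{isolated} if it shares at most one vertex with every other kernel contained in $V$. We define two families of subsets of $V$:
\begin{itemize}
\item $\cH$ consists of the pairs of $G$ inside $V$ and the isolated low kernels;
\item $\cS$ consists of the middle kernels inside $V$ and the low kernels inside $V$ that are not isolated.
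\end{itemize}
A subset of $V$ that is independent in $\cH\cup\cS$ contains no kernel. Thus $\alpha(H)\ge\alpha(\cH\cup\cS)$.

We first check the hypothesis of Lemma~\ref{lem:soft}. Consider a triangle in $\cH\cup\cS$ with at least two hard edges, and take any two of its edges. If one of them is a pair, then they meet in exactly one vertex by the definition of a triangle. Otherwise both are kernels and at least one is isolated, so again they meet in exactly one vertex. The triangle is therefore loose. Its three sets are extendable, which contradicts Lemma~\ref{lem:kernels}(a).

Next, fix a low kernel $K$ and condition on $K\subseteq V$. The expected number of kernels inside $V$ that meet $K$ in exactly two vertices is at most
$$\sum_{P\in\binom K2}\ \sum_{K'\in\cK:\,K'\supseteq P}\sigma^{|K'|-2}\le\frac{r^2e^{r\Lambda}}{x_{i+1}}.$$
By Lemma~\ref{lem:kernels}(b), at most $r^3M$ other kernels meet $K$ in three or more vertices. Each of them has a vertex outside $K$ by minimality, and so lies in $V$ with probability at most $\sigma$. By~\eqref{eq:gap}, the conditional probability that $K$ is not isolated is at most $1/(40L)$.

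Finally, let $\theta:=e^{-\Lambda}$, so that $\sigma\theta=p$ and $\mathbb E[\theta|V|]=pn$. By~\eqref{eq:G} and the last paragraph,
$$\mathbb E\sum_{f\in\cH}\theta^{|f|}\le\left(\binom r2x_i+1\right)Lpn\le\frac{\Lambda pn}2,\qquad
\mathbb E\sum_{f\in\cS}\theta^{|f|}\le\frac{pn}{40}+\frac{Lpn}{40L}=\frac{pn}{20}.$$
Taking expectations in Lemma~\ref{lem:soft} gives $\alpha(H)\ge pn/5-pn/10-pn/20=pn/20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $t$ be large, and put
$$L:=\left\lfloor\frac{\log^*t}{100}\right\rfloor,\qquad n:=\left\lceil100\sqrt{Mt^3/L}\right\rceil,\qquad p:=\frac{20t}n.$$
Then $L\ge L_0$ and $1/p\ge\log t$, so $\log^*(1/p)\ge\log^*t-1\ge82L$. Suppose that $H$ is an $n$-vertex $r$-graph with no loose triangle and with $\alpha(H)<t$. Parts (c) and (d) of Lemma~\ref{lem:kernels} give
$$\sum_{K\in\cK(H)}p^{|K|}\le3Mntp^3+Mn^2p^4=\frac{9200Mt^3}{n^2}\cdot pn\le Lpn.$$
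Theorem~\ref{thm:general} now gives $\alpha(H)\ge pn/20=t$, a contradiction. Hence $R(C_3^r,K_t^r)\le n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}

The upper bound on $R(\cC_3,K_t^3)$ is Theorem~\ref{thm:CM}. It can also be read off from our lemmas. Let $n=\lceil Ct^{3/2}/\sqrt{\log t}\,\rceil$ for a large constant $C$. A triangle-free $n$-vertex $3$-graph $H$ with $\alpha(H)<t$ has at most $3Mnt$ edges by Lemma~\ref{lem:kernels}(d). For large $t$, Lemma~\ref{lem:soft} with $\cH=H$, $\cS=\emptyset$ and $\theta=10t/n$ then gives $\alpha(H)\ge\theta n/10=t$, a contradiction.

For the lower bounds we follow Kostochka, Mubayi and Verstra\"ete~\cite{KMV13}, who placed a random system of stars on each line of a generalized quadrangle and used Behrend-type sets when $r\ge4$. Our change is to first replace every point by several copies. All copies of a point go into the same part of a given line, which prevents new triangles. They receive independent labels within that part, which supplies the randomness needed for a union bound. Blow-ups have been used for graph Ramsey numbers before, for instance in~\cite{AR05,CJMS25}.

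We use the following standard facts; see~\cite{PT09}. For every prime $q$ there is a generalized quadrangle with $N:=(q+1)(q^2+1)$ points and $N$ lines. Each line has $q+1$ points, each point is on $q+1$ lines, and two points are on at most one common line. Any three pairwise collinear points lie on one line. The second largest singular value of the incidence matrix is $\sqrt{2q}$.

\begin{definition}[Good Code]
A set $\cZ\subseteq[b]^{r-1}$ is a \emph{good code} if any two of its words agree in at most one coordinate, and there are no three distinct words $z,z',z''$ and three distinct coordinates $i,j,k$ with $z_i=z'_i$, $z'_j=z''_j$ and $z''_k=z_k$.
\end{definition}

A good code has at most $b^2$ words, and for $r=3$ the whole of $[b]^2$ is good. For fixed $r\ge4$, Erd\H{o}s, Frankl and R\"odl~\cite{EFR86}, extending work of Ruzsa and Szemer\'edi~\cite{RS78}, constructed $(r-1)$-graphs on $[b]$ with $b^{2-o(1)}$ edges, no two edges sharing two vertices, and no loose triangle. Writing each edge in increasing order gives a good code of size $b^{2-o(1)}$.

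\begin{lem}\label{lem:construction}
Fix $r\ge3$ and put $\gamma:=(8r^2)^{-r}$. Let $q$ be a sufficiently large prime, let $b\le(\log q)^2$ be a positive integer, and let $\cZ\subseteq[b]^{r-1}$ be a good code with $|\cZ|>48r\gamma^{-1}b\log q$. Then there is an $r$-graph $H$ on $bN$ vertices with no loose triangle and with $\alpha(H)<6rb(q^2+1)$. If $r=3$, then $H$ has no triangle at all.
\end{lem}

\begin{proof}
The vertices of $H$ are the pairs $(x,j)$, where $x$ is a point of the quadrangle and $j\in[b]$. We say that $(x,j)$ lies \emph{over} $x$. For every line $\ell$ we make the following choices, all uniformly and independently:
\begin{itemize}
\item each point of $\ell$ receives a \emph{part} in $[r-1]$, which is inherited by the vertices over it;
\item each vertex over $\ell$ receives a \emph{label} in $[b]$;
\item we choose a tuple $(c_z:z\in\cZ)$ of vertices, called \emph{centers}, lying over distinct points of $\ell$.
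\end{itemize}
The last choice is possible since $|\cZ|\le b^2\le q$. A vertex over $\ell$ is \emph{ordinary} if no center lies over the same point. The edges \emph{on $\ell$ with word $z$} are all the sets $\{c_z,y_1,\dots,y_{r-1}\}$ in which $y_k$ is an ordinary vertex with part $k$ and label $z_k$ for every $k$. Let $H$ consist of these edges, for all $\ell$ and $z$.

\begin{claim}
$H$ has no loose triangle, and has no triangle if $r=3$.
\end{claim}

\begin{proof}
Suppose that $e,f,g$ form a triangle, with $v,x,y$ as in the definition. The vertices of an edge lie over distinct collinear points. Hence $v,x,y$ lie over three distinct, pairwise collinear points. These lie on one line $\ell$, and so $e,f,g$ are all edges on $\ell$.

If one of $v,x,y$ is a center, then the two edges containing it have the same word. If none is a center, then $v,x,y$ have three different parts, and since $\cZ$ is good, again two of the edges have the same word. In either case the word of the third edge agrees with this word in two coordinates, and so equals it. Thus $e,f,g$ share a center, and the triangle is not loose. If $r=3$ there are only two parts, so one of $v,x,y$ is a center. It then lies in all three edges, contrary to the definition of a triangle.
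\end{proof}

Now fix a set $I$ of $6rb(q^2+1)$ vertices. Call a line \emph{rich} if at least $3rb$ vertices of $I$ lie over it. For a point $x$, let $\phi(x)\in[0,1]$ be the proportion of the vertices over $x$ that belong to $I$. The mean of $\phi$ is $6r/(q+1)$, so the bound on the singular values gives
$$\sum_\ell\Big(\sum_{x\in\ell}\phi(x)-6r\Big)^2\le2q\sum_x\phi(x)^2\le2q\cdot6r(q^2+1)\le12rN.$$
Each line that is not rich contributes at least $9r^2$ to the left side. Hence at least $N/2$ lines are rich.

\begin{claim}
If $\ell$ is rich, then $I$ contains an edge on $\ell$ with probability at least $\gamma|\cZ|/(q+1)$.
\end{claim}

\begin{proof}
At most $b$ vertices lie over each point. We can therefore greedily choose $J_0,\dots,J_{r-1}\subseteq I$, each of size $b$, lying over pairwise disjoint subsets of $\ell$; each step uses up points carrying fewer than $2b$ vertices of $I$. Let $Q$ be the set of points under these sets, so that $|Q|\le rb$. For $z\in\cZ$, let $A_z$ be the event that
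\begin{itemize}
\item[(i)] for every $k\in[r-1]$, some vertex of $J_k$ has part $k$ and label $z_k$, and
\item[(ii)] $c_z\in J_0$ and no other center lies over $Q$.
\end{itemize}
If $A_z$ occurs, then $I$ contains an edge on $\ell$ with word $z$. By~(ii), the events $A_z$ are pairwise disjoint.

The proportion of $J_k$ that receives part $k$ has mean at least $1/r$. It is therefore at least $1/(2r)$ with probability at least $1/(2r)$. Given this, the label $z_k$ appears on one of these vertices with probability at least $1-e^{-1/(2r)}\ge1/(4r)$. Different values of $k$ involve independent choices, so (i) has probability at least $(8r^2)^{-(r-1)}$. Condition~(ii) is independent of~(i), and its probability is at least
$$\frac1{q+1}\left(1-\frac{|\cZ|\cdot rb}{q}\right)\ge\frac1{2(q+1)}.$$
Hence $\mathbb P[A_z]\ge\gamma/(q+1)$, and summing over $z$ proves the claim.
\end{proof}

The choices on different lines are independent, so $I$ is independent in $H$ with probability at most $\exp\left(-\gamma|\cZ|(q^2+1)/2\right)$. Since $bN\le q^4$, there are at most $\exp\left(24rb(q^2+1)\log q\right)$ choices for $I$. By the assumption on $|\cZ|$, the product of these two quantities is less than $1$. Thus some outcome has no independent set of size $6rb(q^2+1)$.
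\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Only the lower bounds remain. If $r=3$, take $b=\lceil145\gamma^{-1}\log q\rceil$ and $\cZ=[b]^2$. If $r\ge4$, fix $\varepsilon\in(0,1)$, and take $b=\lceil(\log q)^{1+\varepsilon}\rceil$ and a good code of size $b^{2-o(1)}$. In both cases Lemma~\ref{lem:construction} applies to all large primes $q$.

Given a large $t$, let $q$ be the largest prime with $6rb(q^2+1)\le t$. Bertrand's postulate gives $t=O(bq^2)$. The hypergraph from Lemma~\ref{lem:construction} has no independent set of size $t$, and it has at least $bq^3=\Omega(t^{3/2}/\sqrt b)$ vertices. Since $q\le t$ and $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{Concluding Remarks}

Although Conjecture~\ref{conj:KMV} is settled, we have not determined the order of $R(C_3^r,K_t^r)$. For $r=3$, our results place it between constant multiples of $t^{3/2}/\sqrt{\log t}$ and $t^{3/2}/\sqrt{\log^*t}$. The iterated logarithm enters at one point. Forbidding the pairs of potential at least $1/x$ can multiply the total weight by a factor of order $x$. Lemma~\ref{lem:soft} recovers this factor only if the random subset has density exponential in $x$ relative to $p$, so successive thresholds must grow like a tower.

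We used Lemma~\ref{lem:soft} in place of the theorem of Delcourt and Postle~\cite{DP22} for two reasons. Their theorem requires any two vertices to have few common neighbors in the graph of forbidden pairs, whereas we know only that our graph $G$ is triangle-free. In addition, the middle kernels need not satisfy their codegree conditions. Soft edges may be useful in other problems where the potentials have no natural gap.

We suspect that the lower bound is the correct one for $r=3$, and we end with two questions. By Lemma~\ref{lem:kernels}(d), a positive answer to the second would give a positive answer to the first.

\begin{question}
Is $R(C_3^3,K_t^3)=\Theta\left(t^{3/2}/\sqrt{\log t}\right)$?
\end{question}

\begin{question}
Does Theorem~\ref{thm:degree} hold with $\log d$ in place of $\log^*d$?
\end{question}

\end{document}
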